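\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[4]

\newcommand{\pd}{\partial}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\fik}{\mathbb{K}}
\newcommand{\fd}{\mathbb{F}}
\newcommand{\mg}{\mathfrak{g}}
\newcommand{\mh}{\mathfrak{h}}
\newcommand{\mn}{\mathfrak{n}}
\newcommand{\vf}{\varphi}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}

\title[On central extensions of Lie algebras responsible for ZCRs]
{On central extensions of Lie algebras responsible for zero-curvature representations of scalar evolution PDEs of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
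Zero-curvature representations (ZCRs) of order $\le p$ of a scalar evolution equation are governed by a Lie algebra $\fd^p$, which was introduced by Igonin and Manno. For equations $u_t=u_{2q+1}+f(x,t,u_0,\dots,u_{2q-1})$ of orders $3$, $5$, $7$ they proved that $\fd^p$ is a central extension of $\fd^{p-1}$ if $p\ge1$, $p\ge 2$, $p\ge 4$ respectively.

In this paper we prove, for all $q$ and $p$, that the extension is central whenever $\dim\fd^{p-1}\ge q-p$. So, if $\fd^0$ is infinite-dimensional, all the extensions are central, whatever the order of the equation. For $p\ge2$ we determine the exceptions completely: a non-central extension $\mg\to\mh$ occurs as $\fd^p\to\fd^{p-1}$ if and only if $\dim\mg\le q-p$. We show also that finite-dimensionality of $\fd^1$ implies that of every $\fd^p$.

Analogs of the central extension theorem are obtained for general scalar evolution equations of odd and even order. As an application, we give integrability conditions and non-integrable equations of arbitrarily high order.
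\end{abstract}

\maketitle

\section{Introduction}

The inverse scattering method starts from a zero-curvature representation (ZCR) of a partial differential equation. It is therefore natural to ask for a description of all ZCRs of a given equation. We study this question for scalar evolution equations
\begin{equation}\label{ev}
u_t=F(x,t,u_0,u_1,\dots,u_d),\qquad u_k=\frac{\pd^k u}{\pd x^k},\qquad d\ge2.
\end{equation}
The ground field $\fik$ is $\mathbb{R}$ or $\mathbb{C}$, and functions are analytic. We write $\pd_k=\pd/\pd u_k$. An expression has \emph{order $\le k$} if it does not depend on $u_l$ for $l>k$. The total derivatives are
$$
D_x=\frac{\pd}{\pd x}+\sum_{k\ge0}u_{k+1}\pd_k,\qquad
D_t=\frac{\pd}{\pd t}+\sum_{k\ge0}D_x^k(F)\pd_k.
$$

\begin{definition}
Let $\mg$ be a matrix Lie algebra. A \emph{ZCR of order $\le p$} is a pair of $\mg$-valued functions $A$, $B$ of orders $\le p$ and $\le p+d-1$ such that
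\begin{equation}\label{zcr}
D_x(B)-D_t(A)+[A,B]=0.
\end{equation}
A \emph{gauge transformation} is a function $G$ with values in the connected matrix group of~$\mg$. It sends $A$, $B$ to $GAG^{-1}-D_x(G)G^{-1}$, $GBG^{-1}-D_t(G)G^{-1}$.
\end{definition}

Let $\CE$ be the infinite prolongation of~\eqref{ev}, that is, the domain of $F$ in the space with coordinates $x,t,u_0,u_1,\dots$. To each point $a\in\CE$ Igonin and Manno~\cite{IM1} attached Lie algebras $\fd^p=\fd^p(\CE,a)$ and surjective homomorphisms
\begin{equation}\label{tower}
\dots\to\fd^p\xrightarrow{\vf_p}\fd^{p-1}\to\dots\to\fd^1\xrightarrow{\vf_1}\fd^0 .
\end{equation}
Up to gauge equivalence, every $\mg$-valued ZCR of order $\le p$ near $a$ comes from a homomorphism $\fd^p\to\mg$. If $F$ does not depend on $x$, $t$, then $\fd^0$ is a subalgebra of the prolongation algebra of Wahlquist and Estabrook~\cite{WE}, see~\cite{IM1}. So the kernels of the maps $\vf_p$ measure what the classical prolongation method misses.

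The closest earlier work is~\cite{IM2}. It concerns equations of the form
\begin{equation}\label{kdv}
u_t=u_{2q+1}+f(x,t,u_0,\dots,u_{2q-1}).
\end{equation}
Theorem~3 of~\cite{IM2} says that $\ker\vf_p$ is central in $\fd^p$ if $q\in\{1,2,3\}$ and $p\ge q+\delta_{q,3}$, where $\delta_{q,3}$ is the Kronecker delta. The proof uses a separate computation for each $q$, and it does not bound the dimension of the kernel. Central extensions of this kind were found also for the Krichever-Novikov equation~\cite{IM3} and, in a different setting, for several third-order equations in~\cite{Ig}.

We treat all $q$ and replace the lower bound on $p$ by a sharp condition on dimension.

\begin{remark}\label{summary}
For equations~\eqref{kdv} with arbitrary $q\ge1$, Theorems~\ref{thodd}, \ref{threal}, \ref{thint} and Example~\ref{expone} give the following.
\begin{itemize}
\item If $p\ge1$ and $\dim\fd^{p-1}\ge q-p$, then $\ker\vf_p$ is central. In particular, if $\dim\fd^0\ge q-1$, then every $\fd^p$ is an iterated central extension of $\fd^0$.
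\item Let $p\ge2$. A surjective homomorphism $\mg\to\mh$ with non-central kernel is isomorphic to $\vf_p$ for some equation~\eqref{kdv} if and only if $\dim\mg\le q-p$.
\item For $q\ge3$, the kernel of $\vf_p$ is central for all $f$ if and only if $p\ge q-1$. Thus in order $7$ the bound $p\ge4$ of~\cite{IM2} becomes $p\ge2$. For $q\le2$ the bound $p\ge q$ is optimal.
\item If $\fd^1$ is finite-dimensional, then so is every $\fd^p$.
\end{itemize}
\end{remark}

Theorem~\ref{thodd} applies also to any odd-order equation~\eqref{ev} when $p\ge(d+3)/2$. Theorem~\ref{theven} gives a sharp stabilization result for all even-order equations. Integrability is discussed in Section~\ref{secint}. One question is left open: we do not know whether $\fd^1$ can be infinite-dimensional for an equation~\eqref{kdv} with $\dim\fd^0<q-1$.

Several of our tools come from other approaches. The characteristic element of a ZCR and equation~\eqref{adj} for it are due to Marvan~\cite{Ma} and Sakovich~\cite{Sa1}. Cyclic bases, and their use for constructing equations with a given matrix $A$, are due to Sakovich~\cite{Sa1,Sa2}. For conservation laws such a construction is given in~\cite{PB}. Lemma~\ref{lvar} is a non-abelian version of a standard computation in the symmetry approach~\cite{MSS}. The new steps are the dimension bounds of Lemmas~\ref{lcyc},~\ref{lkey}, the finiteness argument of Theorem~\ref{thfin}, and the exact determination of $\fd^p$ in Theorem~\ref{threal}.

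\section{Preliminaries}\label{secpre}

Fix a point $a=(x_a,t_a,a_0,a_1,\dots)\in\CE$ and set
$$
q=\lfloor d/2\rfloor,\qquad \al=\pd_dF,\qquad \be=\pd_{d-1}F.
$$
We always assume $\al(a)\ne0$. For odd $d$ and $p\ge1$ we will use the condition
\begin{equation}\label{reg}
\text{$\al$ has order $\le 2p-2$, and $\be$ has order $\le 2p-1$.}
\end{equation}
For equations~\eqref{kdv} it holds for all $p\ge1$, since $\al=1$, $\be=0$. For arbitrary $F$ it holds when $p\ge q+2$.

We need to divide by functions which may vanish at $a$. For a vector space $V$, consider the iterated Laurent series
$$
\widehat V=\bigcup_{l\ge0}V((t-t_a))((x-x_a))((u_0-a_0))\cdots((u_l-a_l)).
$$
Then $\CK=\widehat{\fik}$ is a field, and $\widehat V$ is a vector space over $\CK$. It contains all formal power series at $a$ in finitely many variables with coefficients in $V$. Functions are identified with their Taylor series. The operators $\pd_k$, $D_x$, $D_t$ act on $\widehat V$, and linear maps $V\to V'$ extend coefficientwise to $\CK$-linear maps. Taking the constant term with respect to all $u_i-a_i$, $i>k$, commutes with multiplication by series of order $\le k$. On power series it is the substitution $u_i=a_i$, $i>k$.

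\begin{definition}
A power series $Y$ is \emph{reduced} if
$$
Y\big|_{u_i=a_i,\ i\ge0}=0,\qquad\quad \pd_s Y\big|_{u_i=a_i,\ i\ge s}=0\quad\forall\,s\ge1.
$$
\end{definition}

\begin{remark}\label{rred}
Any scalar function $\kappa$ can be written near $a$ as $\kappa=\kappa_0+D_x(b)$ with $\kappa_0$ reduced. Indeed, for decreasing $s\ge1$ replace $\kappa$ by $\kappa-D_x\int_{a_{s-1}}^{u_{s-1}}\pd_s\kappa|_{u_i=a_i,\,i\ge s}\,du_{s-1}$. Then subtract $\kappa|_{u_i=a_i,\,i\ge0}$, which is a function of $x$, $t$ and hence a total $x$-derivative.
\end{remark}

Introduce new variables $v_0,v_1,\dots$ and set
$$
\delta=\sum_kv_k\pd_k,\qquad D_x(v_k)=v_{k+1},\qquad D_t(v_k)=D_x^k(\delta F).
$$
The operator $D_x$ commutes with $\delta$ and $D_t$. For $Y\in\widehat V$ the chain rule gives
\begin{equation}\label{chain}
\delta D_t(Y)=D_t(\delta Y),\qquad
\delta^2D_t(Y)=D_t(\delta^2Y)+\sum_kD_x^k(\delta^2F)\,\pd_kY.
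\end{equation}

The \emph{weight} of $v_iv_j$ is $i+j$. We use the usual symbolic representation $v_iv_j\mapsto\frac12(\xi^i\eta^j+\xi^j\eta^i)$. It identifies quadratic forms over $\fik$ with polynomials in $\sigma=\xi+\eta$ and $\pi=\xi\eta$, and it sends $D_x^k(v_m^2)$ to $\sigma^k\pi^m$. Hence the forms $D_x^k(v_m^2)$, $k,m\ge0$, are a basis. Furthermore,
\begin{equation}\label{sn}
2v_jv_{j+n}\mapsto\pi^jS_n(\sigma,\pi),\qquad
S_n=\xi^n+\eta^n=
\begin{cases}
\sigma^n+\dots+2(-\pi)^r,& n=2r\ge2,\\
\sigma^n+\dots+n\sigma(-\pi)^r,& n=2r+1\ge3,
\end{cases}
\end{equation}
where the terms are ordered by powers of $\pi$, and $S_0=2$, $S_1=\sigma$. So, if $D_x^k(v_m^2)$ occurs in the expansion of $v_iv_j$ with $i\ge j$, then
\begin{equation}\label{occ}
k+2m=i+j,\qquad k+m\le i,\qquad\text{and $k+m=i$ only for $m=j$.}
\end{equation}

\begin{definition}
Define functions $h_{mk}$ and differential operators $P_m$ by
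$$
\delta^2F=\sum_{i,j}\pd_i\pd_jF\cdot v_iv_j=\sum_{m,k}h_{mk}D_x^k(v_m^2),\qquad
P_m=\sum_k(-D_x)^k\circ h_{mk}.
$$
Each $h_{mk}$ is a linear combination, with constant coefficients, of the derivatives $\pd_i\pd_jF$ with $i+j=k+2m$.
\end{definition}

\begin{lemma}\label{lord}
Let $p\ge1$. If $d$ is even, the operator $P_{p+q}$ is of degree $\le q-p$ in $D_x$. If $d$ is odd and~\eqref{reg} holds, it is of degree $\le q-p-1$. A negative bound means that $P_{p+q}=0$.
\end{lemma}
\begin{proof}
Apply~\eqref{occ} with $m=p+q$. For even $d$ we have $i\le2q$. For odd $d$, condition~\eqref{reg} shows that the terms of $\delta^2F$ containing $v_d$ or $v_{d-1}$ have weight less than $2(p+q)$. So only terms with $i\le 2q-1$ contribute.
\end{proof}

\section{Formal ZCRs, characteristic elements, and the algebras $\fd^p(\CE,a)$}\label{secalg}

We first recall the construction from~\cite{IM1,IM2}.

\begin{definition}
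Let $\mg$ be any Lie algebra. An \emph{$a$-normal formal ZCR of order $\le p$} is a pair of power series $A$, $B$ with coefficients in $\mg$, of orders $\le p$ and $\le p+d-1$, such that~\eqref{zcr} holds, $A$ is reduced, and $B|_{x=x_a,\ u_i=a_i,\ i\ge0}=0$.

The algebra $\fd^p$ has the coefficients of $A$, $B$ as generators and these conditions as relations. Thus homomorphisms $\fd^p\to\mg$ correspond bijectively to $a$-normal formal ZCRs of order $\le p$ with coefficients in $\mg$. The map $\vf_p$ corresponds to the universal ZCR of order $\le p-1$.
\end{definition}

The bound on the order of $B$ is automatic. If $B$ has order $\le l$ with $l\ge p+d$, then applying $\pd_{l+1}$ to~\eqref{zcr} gives $\pd_lB=0$. Applying $\pd_{p+d}$, we get also
\begin{equation}\label{btop}
\pd_{p+d-1}B=\al\,\pd_pA.
\end{equation}

\begin{theorem}[{\cite{IM1}, see \cite[Theorems 1, 2]{IM2}}]\label{thim}
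\textup{(1)} Any ZCR of order $\le p$ defined near $a$ can be made $a$-normal by a gauge transformation $G(x,t,u_0,\dots,u_{p-1})$ with $G(a)=\mathrm{Id}$.

\textup{(2)} The algebra $\fd^p$ is generated by the coefficients of $A|_{t=t_a}$.
\end{theorem}

From now on $p\ge1$, the algebra $\mg$ is a quotient of $\fd^p$, and $A$, $B$ is the corresponding formal ZCR. The operators
$$
\nabla=D_x+\ad A,\qquad\nabla_t=D_t+\ad B
$$
commute by~\eqref{zcr}. They act on $\widehat\mg$ and on polynomials in the $v_k$ with coefficients in $\widehat\mg$. The sign $\equiv$ means equality modulo the image of $\nabla$. Set
$$
M=\pd_p^2A,\qquad C=\sum_{k}(-\nabla)^k\pd_kA,\qquad C_j=\nabla^jC,\qquad U_s=\CK C_0+\dots+\CK C_s.
$$
The series $C$ is the \emph{characteristic element}~\cite{Ma,Sa1}. For a scalar operator $P=\sum_j g_jD_x^j$ we write $P(C)=\sum_j g_jC_j$.

\begin{lemma}\label{lker}
Let $\mg=\fd^p$ and $1\le k\le p$. The kernel of $\fd^p\to\fd^{k-1}$ is the ideal generated by the coefficients of $\pd_jA$, $j\ge k$. The ideal $\ker\vf_p$ is generated by the coefficients of $M$.
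\end{lemma}
\begin{proof}
These coefficients lie in the kernel. Modulo the ideal generated by them, $A$, $B$ is an $a$-normal formal ZCR of order $\le k-1$, which provides the inverse homomorphism. The second claim follows, because for reduced $A$ the equation $\pd_p^2A=0$ implies $\pd_pA=0$.
\end{proof}

\begin{lemma}\label{lc}
The series $C_j$ has order $\le2p+j$, and
$$
\pd_{2p+j}C_j=(-1)^pM,\qquad\pd_{2p+j-1}C_j=(-1)^p(p+j)\nabla M.
$$
\end{lemma}
\begin{proof}
For $k\ge1$ one has $\pd_k\nabla=\nabla\pd_k+\pd_{k-1}+\ad(\pd_kA)$, and the last term vanishes for $k>p$. By induction on $i$, the series $\nabla^i\pd_kA$ has order $\le p+i$, and
$$
\pd_{p+i}\nabla^i\pd_kA=\pd_p\pd_kA\quad(i\ge0),\qquad
\pd_{p+i-1}\nabla^i\pd_pA=i\nabla M+\pd_{p-1}\pd_pA\quad(i\ge1).
$$
For $i=1$ the second formula uses $[\pd_pA,\pd_pA]=0$. Substitute these formulas in $C_j=\sum_k(-1)^k\nabla^{k+j}\pd_kA$. The two terms $\pd_{p-1}\pd_pA$ cancel.
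\end{proof}

For a quadratic form $Q=\sum_{m,k}D_x^k(v_m^2)X_{mk}$ with $X_{mk}\in\widehat\mg$, set $\langle Q\rangle_m=\sum_k(-\nabla)^kX_{mk}$. Then
$$
Q\equiv\sum_mv_m^2\langle Q\rangle_m,\qquad\langle\nabla Q\rangle_m=0,
$$
and terms of weight less than $2m$ do not contribute to $\langle Q\rangle_m$. Put $c_k=\langle\delta^2A\rangle_k$. Then $c_p=M$ and $c_k=0$ for $k>p$.

\begin{lemma}\label{lvar}
For all $m\ge0$ one has
\begin{gather}
\label{adj}
\nabla_tC=-\sum_k(-\nabla)^k(\pd_kF\cdot C),\\
\label{second}
\nabla_tc_m+\sum_{k=0}^p\big\langle2v_kD_x^k(\delta F)\,c_k\big\rangle_m+P_m(C)=2\big\langle[\delta A,\delta B]\big\rangle_m .
\end{gather}
Moreover,
\begin{align}
\label{ideven}
2\al M&=(-1)^{q+1}P_{p+q}(C)&&\text{if $d=2q$,}\\
\label{idodd}
d\al\,(\nabla M-\kappa M)&=(-1)^qP_{p+q}(C)&&\text{if $d=2q+1$,}
\end{align}
where $\kappa=\big((2p-d)D_x(\al)+2\be\big)/(d\al)$.
\end{lemma}
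\begin{proof}
Applying $\delta$ and $\delta^2$ to~\eqref{zcr} and using~\eqref{chain}, we get
$$
\nabla_t\delta A=\nabla\delta B,\qquad
\nabla_t\delta^2A+\sum_kD_x^k(\delta^2F)\,\pd_kA=\nabla\delta^2B+2[\delta A,\delta B].
$$
The operator $\nabla_t$ preserves the image of $\nabla$, and $\delta A\equiv v_0C$. So the first equation gives
$$
0\equiv v_0\nabla_tC+\delta F\cdot C\equiv v_0\Big(\nabla_tC+\sum_k(-\nabla)^k(\pd_kF\cdot C)\Big).
$$
A nonzero linear form in the image of $\nabla$ contains some $v_k$ with $k\ge1$. This proves~\eqref{adj}. The second equation gives~\eqref{second}, since $\delta^2A\equiv\sum_kv_k^2c_k$ and $\sum_kD_x^k(\delta^2F)\pd_kA\equiv\delta^2F\cdot C$.

Now take $m=p+q$, so that $c_m=0$ and $2m\ge 2p+d-1$. The only term of $[\delta A,\delta B]$ of weight $\ge2p+d-1$ has the coefficient $[\pd_pA,\pd_{p+d-1}B]$, which is zero by~\eqref{btop}. The terms of weight $\ge2p+d-1$ in $\sum_k2v_kD_x^k(\delta F)c_k$ are
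$$
2v_pv_{p+d}\,\al M+2v_pv_{p+d-1}\big(pD_x(\al)+\be\big)M.
$$
By~\eqref{sn}, they contribute $2(-1)^q\al M$ if $d$ is even, and
$(-1)^q\big({-d}\,\nabla(\al M)+2(pD_x(\al)+\be)M\big)$ if $d$ is odd. This yields~\eqref{ideven},~\eqref{idodd}.
\end{proof}

\begin{lemma}\label{lflat}
Let $U\subset\widehat\mg$ be a $\CK$-subspace of finite dimension $r$, invariant under $\nabla$ and $\nabla_t$. Then $U=\widehat\mh$ for an $r$-dimensional ideal $\mh\subset\mg$.
\end{lemma}
\begin{proof}
Linear functionals on $\mg$ separate the elements of $\widehat\mg$. So there are $\phi_1,\dots,\phi_r\in\mg^*$ and a basis $e_1,\dots,e_r$ of $U$ such that $(\phi_i(e_j))$ is the identity matrix. Since $\phi_i(D_xe_j)=\phi_i(D_te_j)=0$, invariance of $U$ gives
$$
D_x(e_j)=\Phi_j(A),\qquad D_t(e_j)=\Phi_j(B),\qquad
\Phi_j(Y)=\sum_i\phi_i([Y,e_j])e_i-[Y,e_j].
$$
Suppose that all $e_j$ have order $\le k$, where $k\ge0$. Applying $\pd_{k+1}$ to the first equation, we get $\pd_ke_j=\Phi_j(\pd_{k+1}A)$. Take the constant term with respect to $u_i-a_i$, $i>k$. As $A$ is reduced, $\pd_ke_j=0$. By descending induction, the $e_j$ depend only on $x$, $t$.

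The constant term of the first equation with respect to all $u_i-a_i$ now gives $\pd e_j/\pd x=0$. The constant term of the second equation with respect to $x-x_a$ and all $u_i-a_i$ gives $\pd e_j/\pd t=0$. So $e_j\in\mg$. Let $\mh$ be their span over $\fik$. Then $[A,e_j],[B,e_j]\in U=\widehat\mh$. Since the coefficients of $A$, $B$ generate $\mg$, the subspace $\mh$ is an ideal.
\end{proof}

\begin{lemma}\label{lcyc}
If $C_0,\dots,C_n$ are linearly dependent over $\CK$, then $\dim\mg\le n$.
\end{lemma}
\begin{proof}
By the assumption, the span $U$ of all $C_j$ has dimension $\le n$. It is invariant under $\nabla$ and, by~\eqref{adj}, under $\nabla_t$. So $U=\widehat\mh$ for an ideal $\mh$ with $\dim\mh\le n$. Passing to $\mg/\mh$, it remains to show that $C=0$ implies $\mg=0$.

Let $C=0$. If $A$ has order $\le k$ with $k\ge1$, then Lemma~\ref{lc} with $k$ in place of $p$ gives $\pd_k^2A=0$. Hence $\pd_kA=0$, because $A$ is reduced. So $A$ has order $\le0$ and $\pd_0A=C=0$, whence $A=0$. Then $D_x(B)=0$, so $B$ depends only on $t$, and the normalization gives $B=0$. Thus all generators of $\mg$ vanish.
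\end{proof}

\section{Results on $\fd^p(\CE,a)$ for equations of arbitrary order}\label{secmain}

The structure of $\vf_p$ depends on whether the operator $P_{p+q}$ vanishes.

\begin{lemma}\label{lkey}
If $d$ is odd, assume~\eqref{reg}. Suppose that $P_{p+q}$ is nonzero and is of degree $s$ in $D_x$. Then $\dim\fd^{p-1}\le s$. If $p\ge2$, then also $\dim\fd^p\le s+1$.
\end{lemma}
\begin{proof}
For $\mg=\fd^{p-1}$ we have $M=0$. Then $P_{p+q}(C)=0$ by~\eqref{ideven},~\eqref{idodd}, and Lemma~\ref{lcyc} gives the first claim.

Now let $p\ge2$ and $\mg=\fd^p$. If $M=0$, then $\fd^p\cong\fd^{p-1}$ by Lemma~\ref{lker}. So assume $M\ne0$. We claim that $M\in U_s$. For even $d$ this is~\eqref{ideven}. For odd $d$, write~\eqref{idodd} as
$$
\nabla M-\kappa M=\sum_{j=0}^sg_jC_j,\qquad g_j\in\CK,\qquad g_s\ne0.
$$
By~\eqref{reg} and $p+1\le2p-1$, the left-hand side has order $\le2p-1$. Applying $\pd_{2p+s}$ and using Lemma~\ref{lc}, we get
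$$
0=(-1)^pg_sM+\sum_{j=0}^s\pd_{2p+s}(g_j)\,C_j,
$$
which proves the claim.

Let $r\in\{0,\dots,s\}$ be minimal such that $M\in U_r$. Then
\begin{equation}\label{cr}
C_r=wM+\sum_{j<r}w_jC_j,\qquad w,w_j\in\CK.
\end{equation}
Apply $\pd_{2p+r-1}$ to~\eqref{cr}. This operator kills $M$, because $2p+r-1>p$. By Lemma~\ref{lc}, it sends each $C_j$, $j<r$, to a multiple of $M$, and it sends $C_r$ to $(-1)^p(p+r)\nabla M$. Hence $\nabla M\in U_r$. Applying $\nabla$ to~\eqref{cr}, we now get $C_{r+1}\in U_r$. By Lemma~\ref{lcyc}, $\dim\fd^p\le r+1\le s+1$.
\end{proof}

\begin{theorem}\label{thodd}
Let $d=2q+1$ and $p\ge1$, and assume~\eqref{reg}. Each of the conditions
\begin{itemize}
\item[(a)] $\dim\fd^{p-1}\ge q-p$,
\item[(b)] $p\ge2$ and $\dim\fd^p>q-p$
\end{itemize}
implies $P_{p+q}=0$. If $P_{p+q}=0$, then one has the following.
\begin{enumerate}
\item The kernel of $\vf_p$ is the union of ideals $0=Z_{-1}\subset Z_0\subset Z_1\subset\cdots$ of $\fd^p$ such that $\dim Z_l/Z_{l-1}\le1$.
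\item If $\be/\al$ is a total $x$-derivative near $a$, then $\ker\vf_p$ is central in $\fd^p$. In particular, this is so for equations~\eqref{kdv}.
\item Conversely, if $\ker\vf_p$ is central and nonzero, then $\be/\al$ is a total $x$-derivative near~$a$.
\end{enumerate}
\end{theorem}
\begin{proof}
The first statement follows from Lemmas~\ref{lord} and~\ref{lkey}.

Let $P_{p+q}=0$ and $\mg=\fd^p$. Write $\kappa=\kappa_0+D_x(b)$ as in Remark~\ref{rred}. The function $\kappa$ is a total $x$-derivative if and only if $\be/\al$ is, and in that case we take $\kappa_0=0$. By~\eqref{idodd}, the series $Y=e^{-b}M$ satisfies
$$
D_x(Y)=\kappa_0Y-[A,Y].
$$
Since $\kappa_0$ and $A$ are reduced, the descending induction from the proof of Lemma~\ref{lflat} shows that $Y$ depends only on $t$. Thus
$$
Y=\sum_{l\ge0}(t-t_a)^ly_l,\qquad y_l\in\fd^p,\qquad [A,Y]=\kappa_0Y.
$$
By Lemma~\ref{lker}, the $y_l$ generate the ideal $\ker\vf_p$. Let $Z_l$ be the span of $y_0,\dots,y_l$.

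We argue by induction on $l$, as in~\cite[Section 4]{IM2}. Suppose that $Z_{l-1}$ is an ideal. The coefficient of $(t-t_a)^l$ in $[A,Y]=\kappa_0Y$ shows that
$$
\big[A|_{t=t_a},\,y_l\big]-\kappa_0|_{t=t_a}\,y_l
$$
has coefficients in $Z_{l-1}$. By Theorem~\ref{thim}(2), $Z_l$ is an ideal. This proves~(1). If $\kappa_0=0$ and $y_0,\dots,y_{l-1}$ are central, the same coefficient gives $[A|_{t=t_a},y_l]=0$, so $y_l$ is central. This proves~(2). Finally, if the kernel is central and nonzero, then $\kappa_0Y=0$ and $Y\ne0$, so $\kappa_0=0$.
\end{proof}

\begin{remark}\label{rthr}
Condition (a) always holds for $p\ge q$. If $p=q-1\ge2$, then either (b) holds or $\dim\fd^p\le1$. Hence for equations~\eqref{kdv} with $q\ge3$ the kernel of $\vf_p$ is central for all $p\ge q-1$.
\end{remark}

\begin{example}\label{exw}
Suppose that in~\eqref{kdv} one has $\pd_i\pd_jf=0$ for $i+j\ge2q+2$. Then $P_m=0$ for $m>q$, so all extensions in~\eqref{tower} are central. This covers all flows of the KdV, mKdV, Sawada-Kotera and Kaup-Kupershmidt hierarchies.
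\end{example}

It is classical that a conservation law of an equation of order $2q$ has a density of order $\le q$ (see~\cite[Lemma 2]{PS} and references therein). The next theorem extends and refines this.

\begin{theorem}\label{theven}
Consider any equation~\eqref{ev} of order $d=2q$, and let $p\ge1$. If $\dim\fd^{p-1}>q-p$, or if $p\ge2$ and $\dim\fd^p>q-p+1$, then $\vf_p$ is an isomorphism. In particular, $\fd^p\cong\fd^q$ for all $p\ge q$.
\end{theorem}
\begin{proof}
Lemmas~\ref{lord},~\ref{lkey} give $P_{p+q}=0$. Then $M=0$ by~\eqref{ideven}, and Lemma~\ref{lker} applies.
\end{proof}

Now we turn to the size of the central kernels.

\begin{theorem}\label{thfin}
Let $d=2q+1$, assume~\eqref{reg}, and let $\be/\al$ be a total $x$-derivative near $a$. Suppose that $p\ge2$ or $P_{p+q}=0$. If $\fd^{p-1}$ is finitely presented \textup{(}for example, finite-dimensional\textup{)}, then $\ker\vf_p$ is finite-dimensional and $\fd^p$ is finitely presented.
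\end{theorem}
\begin{proof}
If $P_{p+q}\ne0$, then $p\ge2$ and $\dim\fd^p<\infty$ by Lemma~\ref{lkey}. So let $P_{p+q}=0$. Then $Z=\ker\vf_p$ is central and is spanned by the coefficients of the series $Y=e^{-b}M$, which depends only on $t$.

\emph{Step 1. The image of $Z$ in $\mg=\fd^p/[\fd^p,\fd^p]$ is finite-dimensional.}

We work in $\widehat\mg$, where $\nabla=D_x$ and $\nabla_t=D_t$. We may assume $\dim\mg=\infty$. By Lemma~\ref{lcyc}, the $C_j$ are linearly independent. Their span $U$ is invariant under $D_x$, $D_t$. Let $N\subset\widehat\mg/U$ be the $\CK$-span of all $D_x^iD_t^j(c_k)$. Let us show that $\dim_\CK N<\infty$.

Filter $N$ by giving $D_x^iD_t^j(c_k)$ the degree $i+dj-2k$. This filtration is exhaustive and bounded below. On the associated graded space, $D_x$ and $D_t$ induce commuting $\CK$-linear operators $\theta$ and $\tau$. As a $\CK[\theta,\tau]$-module, this space is generated by the classes $\bar c_k$ of $c_k$ in degree $-2k$, where $0\le k\le p$.

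Modulo $U$, equation~\eqref{second} reads
$$
D_t(c_m)+\sum_k\big\langle2v_kD_x^k(\delta F)\,c_k\big\rangle_m=0.
$$
All its terms have degree $\le d-2m$. In $2v_kD_x^k(\delta F)$ only the top-weight term $2\al v_kv_{k+d}$ contributes in degree $d-2m$. By~\eqref{sn}, the resulting relations for all $m$ are the coefficients of the identity
$$
\big(\tau+\al S_d(-\theta,\pi)\big)\sum_{k=0}^p\bar c_k\pi^k=0 .
$$
The first factor is a polynomial in $\pi$ of degree $q\ge1$. Its leading coefficient is $\pm d\al\theta$, and its constant term is $\tau-\al\theta^d$. Comparing coefficients from the highest power of $\pi$ downwards, we get $\theta^{p-k+1}\bar c_k=0$ by induction. Comparing from the lowest power upwards, we get $(\tau-\al\theta^d)^{k+1}\bar c_k=0$. So $\theta$ and $\tau$ are nilpotent, and $\dim_\CK N<\infty$.

Since $Y=e^{-b}c_p$, the classes of all $D_t^j(Y)$ lie in $N$. Hence some nontrivial combination $X=\sum_{j\le l}w_jD_t^j(Y)$, $w_j\in\CK$, belongs to $U$. As $D_x(Y)=0$, all $D_x^i(X)$ lie in the span of $Y,\dots,D_t^l(Y)$. But the successive $D_x$-derivatives of a nonzero element of $U$ are linearly independent, because the $C_j$ are. Therefore $X=0$.

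It follows that the $D_t^j(Y)$, $j\ge0$, span a finite-dimensional space, which is invariant under $D_x$, $D_t$. By Lemma~\ref{lflat}, the coefficients of $Y$ span a finite-dimensional subspace of $\mg$.

\emph{Step 2. The space $Z\cap[\fd^p,\fd^p]$ is finite-dimensional.}

Take a finite presentation of $\fd^{p-1}$, lift its generators to $\fd^p$, and let $H$ be the subalgebra generated by the lifts. Then $\fd^p=H+Z$, so $[\fd^p,\fd^p]\subset H$. The values of the relators on the lifts generate $H\cap Z$ as an ideal of $H$. They are central, so they span $H\cap Z$.

Steps 1, 2 give $\dim Z<\infty$. Finally, $\fd^p$ is presented by the lifts and a basis of $Z$, with the relations saying that this basis is central and that each relator equals its value in $Z$.
\end{proof}

\section{Equations with prescribed algebras $\fd^p(\CE,a)$}\label{secreal}

In this section we show that the above bounds cannot be improved. The equations are built by the method of cyclic bases~\cite{Sa1,Sa2}.

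\begin{theorem}\label{threal}
Let $p\ge2$. Consider surjective homomorphisms of Lie algebras $\mg_p\to\mg_{p-1}\to\dots\to\mg_0$ such that $\dim\mg_p\le q-p$ and the first map is not injective. Then there are an equation~\eqref{kdv} and a point $a$ for which the sequence $\fd^p\to\dots\to\fd^0$ is isomorphic to the given one.
\end{theorem}
\begin{proof}
Set $\mg=\mg_p$, $n=\dim\mg$, $\mn_0=\mg$, and $\mn_k=\ker(\mg\to\mg_{k-1})$ for $1\le k\le p$. Choose polynomials $E_k(x)$ whose coefficients span $\mn_k$, with $\deg E_0=n-1$ and $E_p'(0)\ne0$. Let $a$ be the origin, and consider the reduced function
$$
A=u_0E_0(x)+\sum_{k=1}^pu_k^2E_k(x).
$$
It determines $\nabla$ and $C_j$. Since $C_j(a)=E_0^{(j)}(0)$, the values of $C_0,\dots,C_{n-1}$ form a basis of $\mg$ near $a$. So $C_n=\sum_{j<n}w_jC_j$ for some functions $w_j$ of order $\le2p+n$, analytic at $a$.

Set $m=2q-n$. Then $m\ge2p+n$. For a constant $\lambda$, define
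$$
K=u_{m+1}-\int_0^{u_m}w_{n-1}\,du_m+\lambda u_{m-1}^3,\qquad
F=D_x^n(K)-\sum_{j<n}(-1)^{n-j}D_x^j(w_jK).
$$
The function $D_x(K)+w_{n-1}K-u_{m+2}$ has order $\le m$, and the terms of $F$ with $j\le n-2$ have order $\le 2q-1$. So the equation $u_t=F$ is of the form~\eqref{kdv}. Integration by parts gives
$$
D_t(A)\equiv FC\equiv(-1)^nK\Big(C_n-\sum_{j<n}w_jC_j\Big)=0.
$$
Thus $D_t(A)=\nabla B$, where $B$ is linear in $K$ and its total $x$-derivatives. In particular, $B$ vanishes when all $u_i=0$. So $A$, $B$ is an $a$-normal ZCR. The corresponding homomorphism $\mu\colon\fd^p\to\mg$ is surjective. By Lemma~\ref{lker}, it maps the kernel of $\fd^p\to\fd^{k-1}$ onto $\mn_k$. It remains to show that $\dim\fd^p\le n$ for some $\lambda$.

Let $n=q-p$. We have $\kappa=0$ and $(\nabla M)(a)=2E_p'(0)\ne0$. So $P_{p+q}\ne0$ by~\eqref{idodd}, and Theorem~\ref{thodd} gives $\dim\fd^p\le n$.

Let $n<q-p$. Then $l=m-1$ satisfies $l\ge p+q$ and $l>2p+n$. By~\eqref{occ},
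$$
P_l=\sum_{j=0}^ng_jD_x^j,\qquad g_n=(-1)^n\pd_l\pd_{2q-1}F.
$$
The function $(-1)^n\pd_lg_n$ equals $6\lambda$ plus a function independent of $\lambda$. Choose $\lambda$ so that $\pd_lg_n\ne0$. Now pass to the universal ZCR of $\fd^p$, regarded as a ZCR of order $\le l-q$. By~\eqref{idodd}, the series $P_l(C)$ has order $\le p+1$. So $\pd_l$ kills $P_l(C)$ as well as $C_0,\dots,C_n$. Hence $\sum_j\pd_l(g_j)C_j=0$, and Lemma~\ref{lcyc} gives $\dim\fd^p\le n$.
\end{proof}

For $2\le p\le q-2$, let $\mg_p$ be the direct sum of the non-abelian two-dimensional Lie algebra and an abelian algebra of dimension $q-p-2$. Let $\mg_{p-1}=\mg_p/[\mg_p,\mg_p]$. We obtain an equation with non-central $\ker\vf_p$ for which $\dim\fd^p=q-p$ and $\dim\fd^{p-1}=q-p-1$. So both inequalities in Theorem~\ref{thodd} are sharp.

\begin{example}\label{expone}
Let $q\ge2$. We construct an equation~\eqref{kdv} with $\dim\fd^1\ge q$ and non-abelian $\ker\vf_1$. Thus the restriction $p\ge2$ in condition (b) of Theorem~\ref{thodd} is necessary.

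Take a non-abelian matrix Lie algebra $\mg$ of dimension $q$ and a polynomial $E(x)$ of degree $q-1$ whose coefficients span $\mg$. Set $A=e^{u_1}E(x)$. Then $M=\pd_1^2A=A$. The function $M_j=\nabla^jM$ has order $\le j+1$. As in Lemma~\ref{lc}, one gets $\pd_{j+1}M_j=M$ and $\pd_jM_j=jM_1$.

Let all coordinates of $a$ except $a_1$ be zero. Then $e^{-a_1}M_j(a)\to E^{(j)}(0)$ as $a_1\to-\infty$. So we can choose $a_1$ such that $M_0(a),\dots,M_{q-1}(a)$ is a basis of $\mg$. Write $M_q=\sum_{j<q}w_jM_j$, where the $w_j$ have order $\le q+1$. Applying $\pd_{q+1}$ and $\pd_q$, we find
$$
\pd_{q+1}w_0=1,\qquad\pd_{q+1}w_j=0\quad(j\ge1),\qquad\pd_qw_0=-w_{q-1}.
$$
Put $K=D_x(w_0)$. Then $D_x(K)+w_{q-1}K-u_{q+3}$ has order $\le q+1$. Therefore
$$
F=D_x^{q-1}(K)-\sum_{j=1}^{q-1}(-1)^{q-j}D_x^{j-1}(w_jK)-\frac{(-1)^q}{2}w_0^2
$$
defines an equation of the form~\eqref{kdv}. We have
$$
D_t(A)=D_x(F)M\equiv(-1)^qK\Big(M_q-\sum_{j<q}w_jM_j\Big)=0,
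$$
so $A$ is part of a ZCR of order $\le1$.

The gauge transformation $G(x,t,u_0)$ of Theorem~\ref{thim} gives a homomorphism $\mu\colon\fd^1\to\mg$ and replaces $M_j$ by $GM_jG^{-1}$. By Lemma~\ref{lker}, all $M_j(a)$ lie in $\mu(\ker\vf_1)$. So $\mu(\ker\vf_1)=\mg$, as required.

For $q=2$ and $E=e_1+xe_2$ with $[e_1,e_2]=e_2$, the equation is
$$
u_t=D_x^2(w_0)+(2u_2+e^{u_1})D_x(w_0)-\tfrac12w_0^2,\qquad w_0=u_3-u_2^2-e^{u_1}u_2.
$$
\end{example}

\begin{example}
For $2\le p\le q$, consider the equation $u_t=D_x^{q-p}(1/u_{p+q})$ of order $2q$. Let $a_{p+q}=1$, and let the other coordinates of $a$ be zero. Integration by parts shows that $u_p^2$ and $x^ju_0$, $0\le j<q-p$, are conserved densities. They are the components of $A$ in an $a$-normal ZCR with values in the abelian algebra $\fik^{q-p+1}$, and $M\ne0$. Hence $\dim\fd^p\ge q-p+1$, $\dim\fd^{p-1}\ge q-p$, and $\vf_p$ is not injective. So Theorem~\ref{theven} is sharp as well.
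\end{example}

\section{Integrability conditions and examples of non-integrable equations}\label{secint}

\subsection{Reduction to the algebra $\fd^1(\CE,a)$}

Conjecture~1 of~\cite{IM2} predicts that, for an integrable equation, some $\fd^p(\CE,a)$ is infinite-dimensional modulo every nilpotent ideal. We do not prove this conjecture. We show that for equations~\eqref{kdv} its condition has to be tested only for $p=1$, and that its failure leaves only finitely many irreducible semisimple ZCRs. Here a $\mg$-valued ZCR near $a$ is \emph{irreducible} if it is not gauge equivalent to a ZCR with values in a proper subalgebra of $\mg$.

\begin{theorem}\label{thint}
Consider an equation~\eqref{kdv} with any $q\ge1$, and let $a\in\CE$.
\begin{enumerate}
\item If $\fd^1$ is finite-dimensional, then so is every $\fd^p$. This is the case if $h_{mk}$ is not identically zero near $a$ for some $m\ge q+2$ and $k\ge0$.
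\item If $\fd^1$ has a nilpotent ideal of finite codimension, then so does every $\fd^p$. In this case the irreducible ZCRs near $a$, of all orders and with values in all semisimple Lie algebras, form finitely many classes up to gauge transformations and isomorphisms of the Lie algebras.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) The first claim follows from Theorem~\ref{thfin} by induction on $p$. If $h_{mk}\ne0$, then $P_m\ne0$, so $\fd^{m-q}$ and its quotient $\fd^1$ are finite-dimensional by Lemma~\ref{lkey}.

(2) For the first claim we may assume $\dim\fd^1=\infty$, by~(1). Then Theorem~\ref{thodd} shows that $\ker\vf_p$ is central for all $p\ge2$. The preimage of a nilpotent ideal under a central extension is nilpotent. For $p=0$ take the image of the ideal.

By Theorem~\ref{thim}, an irreducible ZCR with values in a semisimple algebra $\mg$ is gauge equivalent to the ZCR of a surjection $\fd^p\to\mg$, where we may take $p\ge q$. Since $\mg$ has zero center, this map factors through $\fd^q$ by Remark~\ref{rthr}. It kills nilpotent ideals, so it factors through a fixed finite-dimensional quotient of $\fd^q$. A finite-dimensional Lie algebra has only finitely many ideals with semisimple quotient. Two surjections with the same kernel differ by an isomorphism of their targets.
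\end{proof}

So the condition of the conjecture forces $f$ to satisfy the linear equations $h_{mk}=0$, $m\ge q+2$. For $q=3$ they reduce to $\pd_5^2f=0$. For $q=4$ they are
$$
\pd_7^2f=0,\qquad\pd_6\pd_7f=0,\qquad\pd_6^2f=2\,\pd_5\pd_7f.
$$

\subsection{Equations with nilpotent algebras $\fd^p(\CE,a)$}

If all $\fd^p(\CE,a)$ are nilpotent, then every ZCR is locally gauge equivalent to one with values in a nilpotent algebra. The equation is then not integrable in the sense of~\cite[Theorem 6]{IM2}.

\begin{theorem}\label{thnil}
Consider the equation $u_t=u_{2q+1}+f(x,t,u_0,\dots,u_m)$ with $m\le2q-1$. Suppose that either $m\ge q+2$ and $\pd_m^2f$ is not identically zero near $a$, or $m=q+1$ and $\pd_m^3f$ is not identically zero near $a$. Then all $\fd^p(\CE,a)$ are nilpotent and finite-dimensional.
\end{theorem}
\begin{proof}
By~\eqref{occ}, $P_l=0$ for $l>m$, and $P_m$ is multiplication by $\pd_m^2f$. If $m\ge q+2$, Lemma~\ref{lkey} gives $\dim\fd^{m-q}\le1$.

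If $m=q+1$, then $q\ge2$ and $m\ge3$. For $p=1$, equation~\eqref{idodd} reads $d\,\nabla M=(-1)^q\pd_m^2f\cdot C$, where $\nabla M$ and $C$ have order $\le2$. Applying $\pd_m$, we get $C=0$. So $\fd^1=0$ by Lemma~\ref{lcyc}.

In both cases, for $p>m-q$ the kernel of $\vf_p$ is central and finite-dimensional, by Theorems~\ref{thodd},~\ref{thfin} and induction on $p$.
\end{proof}

For $q=2$, $m=3$ the nilpotency is Theorem~4 of~\cite{IM2}. In order $7$, Theorem~\ref{thnil} shows, for example, that no equation $u_t=u_7+u_5^2+g(x,t,u_0,\dots,u_4)$ is integrable.

\subsection{Fordy's equation}

The paper~\cite{IM2} studies also the equation
$$
u_t=u_5+(8b_1-2b_2)u_0u_3+(4b_1-6b_2)u_1u_2-20b_1b_2u_0^2u_1,
$$
which Fordy~\cite{Fo} related to the H\'enon-Heiles system. Suppose that the constants $b_1$, $b_2$ satisfy $(b_1+b_2)(6b_1+b_2)(16b_1+b_2)\ne0$. Then $\dim\fd^0\le6$ by~\cite{IM3}, see~\cite[Lemma 4]{IM2}. Theorem~9 of~\cite{IM2} deduces that each $\fd^p$ is finite-dimensional modulo a nilpotent ideal. By Example~\ref{exw} and Theorem~\ref{thfin}, each $\fd^p$ is itself finite-dimensional.

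\end{document}
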